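# Enumeration of connected Feynman diagrams in the fermionic interacting gas, uniformly in the order and in the number of external legs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number of connected Feynman diagrams of order $m$ with $2N$ external legs, for a fermionic gas with a two-body interaction, over the whole range of $N$. Earlier expansions require $N$ to be fixed. Our formula is explicit, and its relative error is $O(1/\sqrt{m(m-N+1)})$ for all $1\le N\le m$. We also prove a complete expansion in powers of $1/(m-N)$ whose remainders are uniform in $N$. Both results rest on an exact recurrence, obtained by multiplying the generating function of the Wick contractions by its copy with reversed signs. As applications we find the fraction of contractions that are connected and the limit law of the number of closed fermion loops.

**Keywords:** Connected Feynman diagrams, Zero-dimensional field theory, Uniform asymptotics, Rooted maps, Wick theorem.

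## I. Introduction

In zero dimensions the Green functions of a field theory count its Feynman diagrams [1,2]. For a fermionic gas with a two-body interaction, the basic quantity is the number $h_m^{(N)}$ of connected diagrams with $m$ interaction lines and $N$ labeled open fermion lines, that is, $2N$ external legs. For $N=1$ it is the number of rooted maps with $m$ edges [3]. Gopala Krishna, Labelle and Shramchenko [4] identified $h_m^{(N)}$ with the number of $N$-rooted maps, and wrote its generating function as a sum over the partitions of $N$.

Castro and Roditi [5] found a recurrence for $h_m^{(N)}$, solved it for $N=1,2$, and derived the asymptotic expansions in these two cases. In Ref. [6] they extended the solution method to every $N$ and tabulated the expansions for $N\le5$. The principal term is
$$h_m^{(N)}\sim(2m-1)!!\binom{2m}{N},\qquad m\to\infty,\ N\text{ fixed}.\tag{1}$$
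For any fixed $N$, a complete expansion also follows from the theory of factorially divergent series of Bender [7] and Borinsky [8]. These results do not control the error when $N$ grows with $m$. The exact formulas are alternating sums, and for $N$ proportional to $m$ their terms cancel to exponential accuracy.

Here we remove the restriction on $N$. Put $k=m-N$ and $q=(m-\sqrt{m^2-N^2})/N$. We prove that, for all $1\le N\le m$,
$$h_m^{(N)}=d_k\,\frac{\sqrt\pi\,(2m+N)!}{4^m\,N!\;\Gamma\!\left(\frac{m-N+1}{2}\right)\Gamma\!\left(\frac{m+N}{2}+1\right)}\;\frac{1+2q}{1+q+q^2}\left[1+O\!\left(\frac1{\sqrt{m(k+1)}}\right)\right],\tag{2}$$
where the $d_k$ are explicit constants that tend to 1. The only other nonzero case, $N=m+1$, has an elementary exact formula. We also obtain the corrections to all orders in $1/k$.

To our knowledge, no asymptotic formula for $h_m^{(N)}$ was known when $N$ and $m-N$ both grow. The closest results concern connected labeled graphs. Wright [9] treated graphs with small excess of edges over vertices, Bender, Canfield and McKay [10] obtained the leading term for every excess, and de Panafieu [11] obtained a complete expansion for excess proportional to the number of vertices. For unicellular maps, two-parameter asymptotics appear in Ref. [12].

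We borrow three ideas: Wright's reduction of graphs of fixed excess, in an integral form related to Ref. [13]; de Panafieu's treatment of the series in the excess as a divergent series; and the rotation of variables classically used to multiply two Airy integrals. In the present model this rotation performs the exponential cancellation exactly and leaves a quotient of gamma functions. This is what allows estimates that are uniform in $N$.

Section II classifies the diagrams by their excess. Section III proves a product formula and the recurrence that follows from it. Section IV states and proves the asymptotic results, and Section V discusses their scope. Two estimates and one coefficient calculation are given in the appendices.

## II. Wick contractions and their classification by excess

### A. The generating function

We give each closed fermion loop a weight $s>0$. The plain count is $s=1$. Unless stated otherwise, the constants $C$ and those implied by $O(\cdot)$ are independent of $m$ and $N$, and can be chosen uniformly for $s$ in a compact subset of $(0,\infty)$. We write $X\asymp Y$ if $X=O(Y)$ and $Y=O(X)$, and $(a)_n=\Gamma(a+n)/\Gamma(a)$.

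As in Ref. [5], the $i$th open line joins the $i$th incoming leg to the $i$th outgoing leg. Insert the $2m$ internal vertices one at a time. When $i$ of them are present, the next one either subdivides one of the $N+i$ fermion propagators or starts a new closed loop. The total weight of the contractions, divided by $2^mm!$, is therefore
$$t_m^{(N)}=\frac{(N+s)_{2m}}{2^m\,m!}.\tag{3}$$
Let $\langle\cdot\rangle_g$ be the formal Gaussian average, with $\langle v^{2m}\rangle_g=(2m-1)!!\,g^m$ and vanishing odd moments. Then
$$Z(x,g)=\sum_{N,m\ge0}t_m^{(N)}\frac{x^N}{N!}g^m=\langle\Psi_x(v)\rangle_g,\qquad\Psi_x(v)=(1-v)^{-s}e^{x/(1-v)}.\tag{4}$$
The logarithm selects the connected diagrams. We call $k=m-N\ge-1$ the excess of such a diagram. With $z=xg$,
$$\log Z=\sum_{N,m}h_m^{(N)}\frac{x^N}{N!}g^m=\sum_{k\ge-1}g^kH_k(z),\qquad H_k(z)=\sum_Nh_{N+k}^{(N)}\frac{z^N}{N!}.\tag{5}$$
For $N\ge1$ each connected diagram arises from exactly $2^mm!$ contractions [5], so $h_m^{(N)}$ is the weighted number of different diagrams. The vacuum terms $h_m^{(0)}$ include symmetry factors, and $h_0^{(0)}=h_{-1}^{(0)}=0$.

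### B. Diagrams of fixed excess

Define the power series $\rho(z)$ and $T(z)$ by
$$\rho=z(1+\rho)^3,\qquad T=\frac{\rho}{1+\rho},\qquad\text{so that}\quad z=T(1-T)^2.\tag{6}$$
The diagrams in which every open line carries at least three vertices are generated by
$$K(x,g)=\left\langle(1-u)^{-s}e^{xu^3/(1-u)}\right\rangle_g=\sum_{k\ge0}\sum_{j=0}^{2k}\kappa_{k,j}\,x^jg^{k+j},\qquad\kappa_{k,j}=\frac{(2k+2j-1)!!\,(j+s)_{2k-j}}{j!\,(2k-j)!}.\tag{7}$$
Let $c_{k,j}$ be the corresponding coefficients of $\log K$. They count the connected diagrams of this class, so $0\le c_{k,j}\le\kappa_{k,j}$. We have
$$H_{-1}=T-\tfrac32T^2,\qquad H_0=s\log(1+\rho)-\tfrac12\log(1-2\rho),\tag{8}$$
$$H_k=(1+\rho)^{2k}\sum_{j=0}^{2k}c_{k,j}\frac{\rho^j}{(1-2\rho)^{k+j}}\qquad(k\ge1).\tag{9}$$

To prove this, apply to (4) the translation rule $\langle F(v)\rangle_g=e^{-T^2/2g}\langle e^{-Tv/g}F(v+T)\rangle_g$, and put $v=(1-T)u$. The variance of $u$ is $g'=g(1+\rho)^2$. Since $x/(1-T)=T(1-T)/g=\rho/g'$, the term linear in $u$ cancels:
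$$Z=e^{(T-3T^2/2)/g}(1+\rho)^s\left\langle(1-u)^{-s}\exp\left[\frac{\rho}{g'}\left(u^2+\frac{u^3}{1-u}\right)\right]\right\rangle_{g'}.$$
Absorbing the quadratic term in the Gaussian weight turns the average into $(1-2\rho)^{-1/2}K\big(\rho/g',\,g'/(1-2\rho)\big)$. These steps are valid for formal series, because $T/g$ and $\rho/g'$ are power series divisible by $x$. Taking logarithms gives (8) and (9).

In particular $H_{-1}'=1+\rho$, and Lagrange inversion gives the number of tree diagrams, $h_{N-1}^{(N)}=(3N-3)!/(2N-1)!$.

We need some standard facts about $\rho$, the generating function of ternary trees [14, Ch. VI]. Its radius of convergence is $z_c=4/27$, with $\rho(z_c)=1/2$. It continues analytically to a larger disc slit along $z\ge z_c$. Near $z_c$ it is an analytic function of $\sigma=(1-z/z_c)^{1/2}$, and $1-2\rho=\sqrt3\,\sigma+O(\sigma^2)$. For a function $f$ analytic in such a slit disc and for real $\alpha$, the transfer theorem states that
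$$f=O(|\sigma|^{-\alpha})\ \text{ as }z\to z_c\quad\Longrightarrow\quad[z^n]f=O\big(z_c^{-n}n^{\alpha/2-1}\big).\tag{10}$$

For an integer $\alpha$, let $\mathcal A_\alpha=(1-2\rho)^{-\alpha}\,\mathbb R[\rho,(1+\rho)^{-1}]$. By (9), $H_k\in\mathcal A_{3k}$ for $k\ge1$. The operator $\theta=z\frac{d}{dz}=\frac{\rho(1+\rho)}{1-2\rho}\frac{d}{d\rho}$ maps $\mathcal A_\alpha$ into $\mathcal A_{\alpha+2}$.

## III. Product formula and a recurrence at fixed parity

For integers $N,k\ge0$ and $m=N+k$, define
$$p_{N,k}=\frac{(N+s)_{k/2}\,(m+N+2s)_m}{2^k\,N!\,\Gamma(\frac k2+1)}=\frac{2\sqrt\pi\;\Gamma(2m+N+2s)}{4^{m+s}\,N!\,\Gamma(N+s)\,\Gamma(\frac k2+1)\,\Gamma(\frac{m+N+1}2+s)}.\tag{11}$$
The two forms agree by the duplication formula. The substitution $(x,g)\to(-x,-g)$ fixes $z$, and we have the product formula
$$P:=Z(x,g)\,Z(-x,-g)=\sum_{k\ \mathrm{even}}g^kP_k(z),\qquad P_k(z)=\sum_{N\ge0}p_{N,k}z^N.\tag{12}$$
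Moreover, for $m\ge0$, $N\ge0$ and $k=m-N\ge-1$,
$$\sum_{\substack{-1\le j\le k\\ j\equiv k\ (\mathrm{mod}\ 2)}}\ \sum_{n=0}^N\frac{3n+2j}{n!}\,h_{n+j}^{(n)}\,p_{N-n,k-j}=\begin{cases}\dfrac{2m+N}{2}\,p_{N,k},&k\text{ even},\\[2ex]\dfrac{m+1}{2m+N+2s+1}\,p_{N,k+1},&k\text{ odd}.\end{cases}\tag{13}$$
Since $p_{0,0}=1$, this recurrence determines every $h_m^{(N)}$. Unlike the recurrence of Ref. [5], it only relates diagrams whose excesses have the same parity. For example, at $s=1$ it gives $5h_2^{(1)}+13=63$ and $4h_3^{(2)}+420=1080$, in agreement with the values 10 and 165 of Ref. [5].

### A. Proof of the product formula and of the recurrence

Let $v$ and $w$ be independent formal Gaussian variables of variances $g$ and $-g$, so that $P=\langle\Psi_x(v)\Psi_{-x}(w)\rangle$. Put $a=(v+w)/2$ and $b=(v-w)/2$. Then $\langle e^{\alpha a+\beta b}\rangle=e^{g\alpha\beta/2}$, that is,
$$\langle a^ib^j\rangle=\delta_{ij}\,i!\,(g/2)^i.\tag{14}$$
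With $\Delta=(1-v)(1-w)=(1-a)^2-b^2$,
$$\Psi_x(v)\Psi_{-x}(w)=\Delta^{-s}e^{2xb/\Delta}=\sum_{N,l\ge0}\frac{(2x)^N}{N!}\,\frac{(N+s)_l}{l!}\,\frac{b^{N+2l}}{(1-a)^{2N+2l+2s}}.\tag{15}$$
By (14), $\langle b^r(1-a)^{-c}\rangle=(c)_r(g/2)^r$. Averaging (15) term by term gives (12), with $k=2l$.

Next, let
$$W=s+(x\partial_x+2g\partial_g)\log Z=s+\sum_{k\ge-1}g^k(3\theta+2k)H_k,$$
and let $W_{\rm even}$ and $W_{\rm odd}$ be its even and odd parts in $g$ at fixed $z$. Differentiating the product $P$ gives
$$2W_{\rm even}P=(2s+x\partial_x+2g\partial_g)P.$$
Comparison of coefficients yields (13) for even $k$.

For odd $k$, note that the coefficient of $x^Ng^{m+1}/N!$ in $\langle v\Psi_x(v)\rangle_g$ is $(2m+N+s)t_m^{(N)}$. Hence $\langle v\Psi_x(v)\rangle_g=gWZ$, and
$$\langle a\,\Psi_x(v)\Psi_{-x}(w)\rangle=g\,W_{\rm odd}\,P.$$
By (14), inserting the factor $a$ multiplies $\langle b^r(1-a)^{-c}\rangle$ by $r/(c+r-1)$ when $r\ge1$. In the term of (15) with $2l=k+1$ we have $r=m+1$ and $c+r-1=2m+N+2s+1$. This completes the proof of (13).

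### B. The recurrence as an identity of series

It is convenient to use $U=W-1/(3g)=\sum_{j\ge-1}g^jU_j$. By (8) and (9),
$$U_{-1}=T-\tfrac13,\qquad U_0=s+3\theta H_0,\qquad U_j=(3\theta+2j)H_j\quad(j\ge1).\tag{16}$$
The subtraction makes $U_{-1}$ vanish at $z_c$, so that $U_j\in\mathcal A_{3j+2}$ for all $j\ge-1$. Write $V=UP=\sum_kg^kV_k$. For $k\ge0$ the coefficients $v_{N,k}=[z^N]V_k$ are
$$v_{N,k}=\frac{2m+N+2s}{2}\,p_{N,k}\quad(k\text{ even}),\qquad v_{N,k}=\frac{k+2-2s}{3(2m+N+2s+1)}\,p_{N,k+1}\quad(k\text{ odd}).\tag{17}$$
We also have $P_0=e^{2H_0}=(1+\rho)^{2s}/(1-2\rho)$. Set
$$B=\frac{P}{P_0}=\exp\Big(2\sum_{j=2,4,\dots}g^jH_j\Big)=\sum_ig^iB_i,\qquad E=\frac1B=\sum_ig^iE_i.\tag{18}$$
For odd $i$ we put $P_i=B_i=E_i=0$. Both $B_i$ and $E_i$ belong to $\mathcal A_{3i}$. Since the $H_j$ have nonnegative coefficients, $|[z^n]E_i|\le[z^n]B_i$.

## IV. Asymptotic expansion for an arbitrary number of external legs

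Define $q\in[0,1]$ by $N/m=2q/(1+q^2)$, as in the introduction. With $D=1+q+q^2$ and $\lambda=m/(1+q^2)$,
$$N=2\lambda q,\qquad k=\lambda(1-q)^2,\qquad m+N=\lambda(1+q)^2,\qquad2m+N=2\lambda D.\tag{19}$$
The principal term will be
$$M_m^{(N)}=\frac{\sqrt\pi\;\Gamma(2m+N+s)}{4^m\,\Gamma(N+s)\,\Gamma(\frac{k+1}2)\,\Gamma(\frac{m+N}2+1)}\;\frac{1+2q}{D^s}.\tag{20}$$

Our first result is the complete expansion. *There are rational functions $a_r(q)$, depending on $s$ and without poles on $[0,1]$, such that for every fixed $R$ and all $N\ge1$, $k\ge1$,*
$$h_m^{(N)}=M_m^{(N)}\left[1+\sum_{r=1}^{R-1}\frac{a_r(q)}{k^r}+O(k^{-R})\right].\tag{21}$$
The proof gives a finite procedure for each $a_r$. For $s=1$, Appendix C gives
$$a_1(q)=-\frac{1+4q+14q^2+17q^3+2q^4-2q^5}{2(1+q)(1+2q)^3}.\tag{22}$$

Our second result includes bounded excess. *For all $1\le N\le m$,*
$$h_m^{(N)}=d_k\,M_m^{(N)}\left[1+O\!\left(\frac1{\sqrt{m(k+1)}}\right)\right],\tag{23}$$
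*where $d_0=\pi/(2\sqrt3)$ and, for $k\ge1$,*
$$d_k=\frac{2\sqrt\pi\;\Gamma(\frac{k+1}2)}{\sqrt3\,(12\sqrt3)^k\,\Gamma(\frac{3k}2)}\,c_k,\qquad\sum_{k\ge1}c_ky^k=\log\sum_{k\ge0}\frac{(6k-1)!!}{(2k)!}y^k.\tag{24}$$
The numbers $c_k=c_{k,2k}$ do not depend on $s$. They are Wright's constants [9] up to normalization. One finds $d_1=5/6$, $d_2=5\sqrt3\,\pi/32$ and $d_3=221/252$. Formula (2) is the case $s=1$.

### A. A convolution formula and the decomposition of the recurrence

Until Section IV E, $k$ is large and has a fixed parity. Call $X(N,k)$ *regular* if there are rational functions $X_r(q)$ without poles on $[0,1]$ such that, for every $R$,
$$X=\sum_{r<R}X_r(q)k^{-r}+O(k^{-R})\qquad\text{uniformly in }N\ge0.$$
Sums and products of regular quantities are regular. We write $X\simeq Y$ if $X/Y$ is regular with leading coefficient 1.

By (19), $k/(2m+N)$ and $k/(m+N)$ are rational in $q$ without poles on $[0,1]$. Stirling's series therefore gives $\Gamma(y+a)\simeq y^{a-b}\Gamma(y+b)$ for fixed $a,b$, when $y$ is $2m+N$, $(m+N)/2$ or $k/2$. In particular, for a fixed integer $d$,
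$$p_{N,k-d}\simeq\left[\frac{(1-q)^3(1+q)}{2kD^2}\right]^dp_{N,k}.\tag{25}$$

Let $z_*=q^2(1+q)^2/D^3<z_c$. At this point
$$\rho=\frac{q^2}{1+q},\qquad T=\frac{q^2}D,\qquad\frac1{P_0(z_*)}=\frac{(1-q)(1+2q)(1+q)^{2s-1}}{D^{2s}}.\tag{26}$$
Fix real numbers $a,b$, an integer $\alpha\ge-1$ and a function $F\in\mathcal A_\alpha$, and put
$$u_n=\frac{\Gamma(3n+2k+a)}{4^n\,n!\,\Gamma(n+s)\,\Gamma(n+\frac k2+b)}.$$
Appendix A proves the convolution formula
$$[z^N]\left(\frac{F}{P_0}\sum_{n\ge0}u_nz^n\right)=\frac{u_N}{P_0(z_*)}\,\frac{X}{(1-q)^\alpha},\qquad X\text{ regular},\quad X_0=(1-q)^\alpha F(z_*).\tag{27}$$
By (11) and (17), the coefficients of $P_{k-d}$ and $V_{k-d}$ have the form $u_n$, up to a factor independent of $n$.

Now split $U=U^<+U^>$ and $E=E^<+E^>$, where the superscript $<$ selects the powers of $g$ below $g^R$. From $UB=V/P_0$ and $EB=1$ we get
$$U=U^<+E^<V/P_0-E^<U^<B+E^>U^>B.$$
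For $k\ge2R$, the coefficient of $g^k$ is
$$U_k=\sum_{0\le i<R}\frac{E_i}{P_0}V_{k-i}-\sum_{\substack{0\le i<R\\-1\le j<R}}\frac{E_iU_j}{P_0}P_{k-i-j}+\sum_{\substack{i,j\ge R,\ l\ge0\\i+j+l=k}}E_iU_jB_l.\tag{28}$$
We shall compare its coefficient of $z^N$ with
$$w_{N,k}=\frac{(2m+N)\,p_{N,k}}{2P_0(z_*)}.$$

### B. First contribution: terms with one large excess

Apply (27) to the first sum of (28) with $\alpha=3i$, and to the second with $\alpha=3i+3j+2$. In the first sum the powers of $1-q$ cancel against those in (25). In the second there remains the factor $(1-q)^{-2}=(2m+N)/(2Dk)$. Therefore
$$[z^N]\frac{E_iV_{k-i}}{P_0}=\frac{w_{N,k}}{k^i}\times\text{regular},\qquad[z^N]\frac{E_iU_jP_{k-i-j}}{P_0}=\frac{w_{N,k}}{k^{i+j+1}}\times\text{regular}.\tag{29}$$

For even $k$, only $V_k/P_0$ contributes at order $k^0$, and its leading coefficient is 1. For odd $k$, both $V_k/P_0$ and $-U_{-1}P_{k+1}/P_0$ contribute. Since $U_{-1}(z_*)=-(1-q)(1+2q)/(3D)$, their leading coefficients add up to
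$$\frac{1-q}{3(1+q)}+\frac{2(1+2q)}{3(1+q)}=1.\tag{30}$$

### C. Second contribution: the remaining terms

Put $b_{n,k}=p_{n,k}(1+n/k)^{-1/2}$, so that $w_{n,k}\asymp(n+k)b_{n,k}$ by (26). We first show that, for all $n\ge0$ and $k\ge1$,
$$0\le[z^n]B_k\le C\,b_{n,k},\qquad0\le[z^n]U_k\le C(n+k)\,b_{n,k}.\tag{31}$$
For large $k$ the first bound is (27) with $F=1$. For the second, let $j_0\in\{0,-1\}$ have the parity of $k$. Then
$$\frac{V_k-U_{j_0}P_{k-j_0}}{P_0}=\sum_{j=1}^kU_jB_{k-j}.$$
Every term on the right has nonnegative coefficients, and the last one is $U_k$. The left side is bounded by (29). For each of the finitely many remaining $k$, both bounds follow from (10), because then $b_{n,k}\asymp z_c^{-n}(n+1)^{3k/2-1}$.

For real $n\ge0$ and $k>0$, define
$$\varphi(n,k)=(3n+2k)\log(3n+2k)-2n\log n-\tfrac k2\log\tfrac k2-\left(n+\tfrac k2\right)\log\left(n+\tfrac k2\right)-k\log k-(n+k)\log4.$$
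This function is homogeneous of degree one, and
$$\partial_n^2\varphi=-\frac{k(9n+4k)}{n(2n+k)(3n+2k)}<0,\qquad e^{\partial_k\varphi}=\frac{(3n+2k)^2}{2k^{3/2}(2n+k)^{1/2}}\asymp\left(1+\frac nk\right)^{3/2}.\tag{32}$$
Homogeneity and concavity in $n$ imply that $\varphi$ is superadditive:
$$\varphi(n,k)+\varphi(n',k')\le\varphi(n+n',k+k').$$

Write $X\approx Y$ if $X/Y$ and $Y/X$ are both at most $Ck^C$, uniformly in the other variable. Stirling's formula and (32) give
$$b_{n,k}\approx\frac{k!\,e^{\varphi(n,k)}}{n+1}\approx k!\,e^{\varphi(n,\,k-2/3)}.\tag{33}$$
Consider a term of the last sum of (28) with $l\ge1$. Its coefficient of $z^N$ is a sum of at most $(N+1)^2$ products. By (31), (33) and superadditivity,
$$\big|[z^N]E_iU_jB_l\big|\le Ck^C\,i!\,j!\,l!\,(N+1)^3e^{\varphi(N,k-2)}.$$
For $l=0$ the same bound holds with $(N+1)^2e^{\varphi(N,k-4/3)}$ in place of the last two factors. By (32) and (33),
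$$(N+1)^3e^{\varphi(N,k-2)}\approx(N+1)^2e^{\varphi(N,k-4/3)}\approx e^{\varphi(N,k)}\approx\frac{w_{N,k}}{k!}.$$
There are at most $k^2$ terms, and in each of them $i!\,j!\,l!\le R!\,(k-R)!$. The last sum of (28) thus contributes
$$O\big(k^{C-R}\,w_{N,k}\big),\tag{34}$$
with an exponent $C$ that does not depend on $R$.

### D. The total contribution

Since $R$ is arbitrary, (29), (30) and (34) show that $[z^N]U_k\simeq w_{N,k}$. By (16), $[z^N]U_k=(2m+N)h_m^{(N)}/N!$. Hence
$$h_m^{(N)}\simeq\frac{N!\,p_{N,k}}{2P_0(z_*)}.\tag{35}$$
By (11), (20) and (26), the right side divided by $M_m^{(N)}$ equals
$$\frac{\Gamma(2m+N+2s)}{\Gamma(2m+N+s)}\;\frac{\Gamma(\frac{k+1}2)}{\Gamma(\frac k2+1)}\;\frac{\Gamma(\frac{m+N}2+1)}{\Gamma(\frac{m+N+1}2+s)}\;\frac{(1-q)(1+q)^{2s-1}}{(4D)^s}.\tag{36}$$
This is $\simeq1$ by (19). We have proved (21) for large $k$, separately for each parity. For bounded $k$, (21) only asserts that $h_m^{(N)}=O(M_m^{(N)})$, which follows from (31).

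### E. The coefficients do not depend on the parity

We use the following theorem [7,8]. Fix $\beta$, and consider the power series whose coefficients have an asymptotic expansion $2^m\Gamma(m+\beta)(e_0+e_1/m+\cdots)$, where the $e_i$ may vanish. If finitely many such series with zero constant term are substituted into a function analytic at the origin, the result is again such a series.

Fix $N$. By (3), the series $t^{(j)}(g)=\sum_mt_m^{(j)}g^m$ with $j\le N$ belong to this class for $\beta=N+s-1/2$, and they have constant term 1. By (5), $\sum_mh_m^{(N)}g^m$ is a polynomial in the quotients $t^{(j)}/t^{(0)}$, so it belongs to the class too. Thus $h_m^{(N)}/M_m^{(N)}$ has a single expansion in $1/k$, valid for both parities.

Near $q=0$, the variable $q$ is an analytic function of $N/k=2q/(1-q)^2$. Write the difference between the even and odd versions of $a_r$ as $\sum_j\delta_{r,j}(N/k)^j$. Comparing the coefficients of $k^{-n}$ at fixed $N$ gives $\sum_{j\le n}\delta_{n-j,j}N^j=0$. This holds for every $N\ge1$, so all the $\delta_{r,j}$ vanish. The proof of (21) is complete.

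### F. Proof of the formula for every excess

Appendix B proves (23) for each fixed $k$. It also shows that, for large $k$ and $N\ge k^4$,
$$\frac{h_m^{(N)}}{M_m^{(N)}}=d_k\left[1+\frac{\eta_k}{\sqrt N}+O\!\left(\frac{k^4}N\right)\right],\tag{37}$$
where $\eta_k$ is independent of $N$.

Let $k$ be large. Take $R=5$ in (21) and let $N\to\infty$. This gives $d_k=1+\sum_{r=1}^4a_r(1)k^{-r}+O(k^{-5})$, and in particular $d_k\to1$. Subtract this relation from (21). Since $a_r(q)-a_r(1)=O(1-q)=O(\sqrt{k/m})$, we find
$$\frac{h_m^{(N)}}{M_m^{(N)}}=d_k+O\!\left(\frac1{\sqrt{km}}+\frac1{k^5}\right).\tag{38}$$
This proves (23) for $N\le k^9$. Comparing (37) with (38) at $N=k^9$ shows that $\eta_k=O(k^{-1/2})$. For $N\ge k^9$ we have $k^4/N\le(kN)^{-1/2}$, so (37) proves (23) in that range as well.

The uniform error $O(m^{-1/2})$ in (23) cannot be lowered. For $s=k=1$, Appendix B gives the nonzero coefficient $\eta_1=2\sqrt{3\pi}/15-\sqrt2/3$.

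### G. The fraction of connected contractions and the closed fermion loops

Let $I(y)=\frac12[(1+y)\log(1+y)+(1-y)\log(1-y)]=y^2/2+y^4/12+\cdots$. From (3), (21) and Stirling's formula, the fraction of contractions that are connected is, for $s=1$ and $k\ge1$,
$$\frac{h_m^{(N)}}{t_m^{(N)}}=\sqrt{\frac m{m+N}}\;\frac{1+2q}{1+q+q^2}\;e^{-mI(N/m)}\left[1+O\!\left(\frac1k\right)\right].\tag{39}$$
Thus almost all contractions are connected if and only if $N=o(\sqrt m)$.

Stirling's formula also gives
$$t_m^{(N)}\sim(2m-1)!!\binom{2m}N\sqrt{1-\frac{N^2}{4m^2}}\;e^{4mI(N/2m)}.$$
The series $I(y)-4I(y/2)=y^4/16+\cdots$ has nonnegative coefficients. It follows that the fixed-$N$ formula (1) remains true if and only if $N=o(m^{3/4})$. If $N\sim cm^{3/4}$, it must be multiplied by $e^{-c^4/16}$.

Finally, let $L$ be the number of closed fermion loops in a uniformly chosen connected diagram, and put $\mu=-\log q=\operatorname{arccosh}(m/N)$. Divide (23) by its value at $s=1$ and use $(2m+N)/D=N/q$. The constants $d_k$ cancel, and
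$$\mathbb E\,s^L=\frac{N^{s-1}N!}{\Gamma(N+s)}\,e^{(s-1)\mu}\left[1+O(m^{-1/2})\right],\qquad1\le N\le m.\tag{40}$$
If $N/m\to y\in(0,1)$, then $L$ converges to a Poisson variable of mean $\operatorname{arccosh}(1/y)$. If $N=o(m)$, the choice $s=e^{u/\sqrt\mu}$ shows that the moment generating function of $(L-\mu)/\sqrt\mu$ tends to $e^{u^2/2}$, so this variable is asymptotically standard normal. The case $N=1$ is the limit law for the vertices of a rooted map found by Bodini, Courtiel, Dovgal and Hwang [15].

## V. Discussion and perspectives

Formula (23), together with the exact count of trees, gives the asymptotic number of connected diagrams along every sequence of pairs $(m,N)$ with $m\to\infty$. Formula (21) refines it to all orders whenever $m-N\to\infty$. By the bijection of Ref. [4], both statements also hold for $N$-rooted maps.

The expansions at fixed $N$ are the limit $q\to0$ of (21), which provides a check. For $s=1$, expanding (20) and (22) gives
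$$h_m^{(N)}=(2m-1)!!\binom{2m}N\left[1-\frac1{2m}+\frac{2a_2(0)-N(N-1)}{2m^2}+O(m^{-3})\right],\qquad N\text{ fixed}.$$
The case $N=1$ of Ref. [5] fixes $a_2(0)=-3/4$. The coefficients of $-1/m^2$ for $N=2,3,4,5$ are then $7/4$, $15/4$, $27/4$ and $43/4$. These are the values tabulated in Ref. [6].

Some questions remain outside our analysis. The exponentially small "centered multinomial" terms of Refs. [5,6] lie below every order of (21). The recurrence (13) extends algebraically to negative $s$, which would include the fermionic sign, but the bounds (31) use positivity. It would also be interesting to obtain uniform formulas for one-particle irreducible and skeleton diagrams.

## Appendix A: Proof of the convolution formula

Put $\nu=N/k$ and $\Lambda=1+\nu\asymp(1-q)^{-2}$, and set $u_n=0$ for $n<0$. For $n\ge0$ we have $u_{n-1}/u_n=\zeta(n/k,1/k)$, where
$$\zeta(y,\varepsilon)=\frac{4y\,\big(y+(s-1)\varepsilon\big)\big(y+\frac12+(b-1)\varepsilon\big)}{\prod_{i=1}^3\big(3y+2+(a-i)\varepsilon\big)}.$$
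By (19), $\zeta(\nu,0)=z_*$, and
$$1-\frac{z_*}{z_c}=\frac{(9\nu+4)^2}{2(3\nu+2)^3}\ge\frac1\Lambda.$$

We treat $y$ and $\varepsilon$ as complex variables. The numerator of $\zeta-z_c$ has degree at most two in $y$. Hence $\zeta-z_c=O(1/\Lambda)$ on a polydisc $|y-\nu|\le\delta_0\Lambda$, $|\varepsilon|\le\delta_0$, with $\delta_0$ independent of $\nu$. By the Schwarz lemma there is a $\delta>0$, also independent of $\nu$, such that
$$|\zeta-z_*|\le\frac{z_c}{2\Lambda},\qquad|\zeta|\le z_ce^{-1/(2\Lambda)}\qquad\text{for }|y-\nu|\le\delta\Lambda,\ |\varepsilon|\le\delta.\tag{A1}$$

Define
$$\Pi_n(\varepsilon)=\prod_{i=0}^{n-1}\zeta(\nu-i\varepsilon,\varepsilon)=\sum_{r\ge0}\Pi_{n,r}\,\varepsilon^r,\qquad\Pi_{n,0}=z_*^n.$$
On the disc $|\varepsilon|\le\delta/(1+n/\Lambda)$ every factor satisfies (A1). Replacing the factors by $z_*$ one at a time gives, on this disc,
$$|\Pi_n(\varepsilon)-z_*^n|\le\frac n\Lambda\,z_c^n\,e^{-n/(2\Lambda)}.\tag{A2}$$
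We claim that, for $k\ge4/\delta$, $R\ge1$ and all $n\ge0$,
$$\frac{u_{N-n}}{u_N}-\sum_{r<R}\frac{\Pi_{n,r}}{k^r}=O\!\left(k^{-R}\,\frac n\Lambda\left(1+\frac n\Lambda\right)^Rz_c^n\,e^{-n/(2\Lambda)}\right).\tag{A3}$$

Suppose first that $1/k$ is at most half the radius of the disc. Then $u_{N-n}/u_N=\Pi_n(1/k)$. This includes $n>N$, where the factor with $i=N$ vanishes. In this case (A3) follows from (A2) and Cauchy's estimates.

Otherwise $(1+n/\Lambda)/k>\delta/2$, and so $n>\Lambda$. Applying (A1) at the points $(N-i)/k\le\nu$ gives $u_{N-n}/u_N\le z_c^ne^{-n/(2\Lambda)}$. Together with Cauchy's estimates for the $\Pi_{n,r}$, this shows that each term on the left of (A3) separately satisfies the bound. The claim is proved.

Now write $f=F/P_0=\sum f_nz^n$. For $\alpha\ge0$, (10) gives $f_nz_c^n=O(n^{(\alpha-3)/2})$. For $\alpha=-1$, $f$ is a multiple of the polynomial $\sigma^2$ plus $O(|\sigma|^3)$, so $f_nz_c^n=O(n^{-5/2})$. In both cases
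$$\sum_{n\ge1}|f_n|\,z_c^n\,\frac n\Lambda\left(1+\frac n\Lambda\right)^Re^{-n/(2\Lambda)}=O\big(\Lambda^{(\alpha-1)/2}\big)=O\!\left(\frac{(1-q)^{-\alpha}}{P_0(z_*)}\right).$$
Multiply (A3) by $f_n$ and sum over $n$. This gives the uniform expansion required in (27), with coefficients
$$X_r=(1-q)^\alpha P_0(z_*)\sum_{n\ge0}f_n\Pi_{n,r}.$$
These are bounded on $0\le q<1$: for $r\ge1$ by the same estimate, and for $r=0$ because $X_0=(1-q)^\alpha F(z_*)$. They are continuous at $q=0$, because the series converges uniformly for $0\le\nu\le1$.

It remains to prove that they are rational. For $\nu>0$, expanding $\log\Pi_n$ in $\varepsilon$ shows that $\Pi_{n,r}/z_*^n$ is a polynomial in $n$ with coefficients rational in $\nu$. So $X_r$ is a finite combination, with coefficients rational in $q$, of the values of $P_0\,\theta^jf$ at $z_*$. These values are rational in $\rho(z_*)=q^2/(1+q)$. Thus $X_r$ is rational in $q$, and being bounded it has no pole on $[0,1]$. This proves (27).

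## Appendix B: Diagrams with small excess

Let $\kappa_k=\kappa_{k,2k}=(6k-1)!!/(2k)!$. The ratio $\kappa_{k+1}/\kappa_k=54k+15/(2k+2)$ is increasing. From $k\kappa_k=\sum_{j=1}^kjc_j\kappa_{k-j}$ and $c_j\le\kappa_j$ we get
$$c_k\ge\kappa_k-(k-1)\kappa_1\kappa_{k-1}\ge\tfrac{31}{36}\kappa_k.$$
By (7),
$$\frac{\kappa_{k,j-1}}{\kappa_{k,j}}=\frac{j(j+s-1)}{(2k+2j-1)(2k-j+1)}\le\frac{Ck}{2k-j+1}.$$
It follows that $c_{k,2k-i}/c_k\le2(Ck)^i/i!$.

Write (9) as $H_k=c_k(\sqrt3/16)^k\sigma^{-3k}G_k$, where
$$G_k=\left[\frac{2(1+\rho)}3\right]^{2k}\left[\frac{\sqrt3\,\sigma}{1-2\rho}\right]^{3k}\sum_{i=0}^{2k}\frac{c_{k,2k-i}}{c_k}(2\rho)^{2k-i}(2-4\rho)^i.$$
The two expressions in square brackets and $2\rho$ are all $1+O(|\sigma|)$. This holds both for $|z|\le z_c$ and for $\sigma$ in a fixed complex neighborhood of 0. On these sets, therefore, $|G_k|\le2e^{Ck|\sigma|}$. Cauchy's estimates on a disc of radius of order $1/k$ give
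$$G_k=1+\gamma_k\sigma+O\big(k^2|\sigma|^2e^{Ck|\sigma|}\big),\qquad\gamma_k=O(k).\tag{B1}$$
Where $k|\sigma|$ is bounded below, (B1) follows directly from the bound on $|G_k|$. So it holds on the whole disc $|z|\le z_c$.

Let $\omega=3k/2$, with $k$ large and $N\ge k^4$. We estimate the contribution of the remainder in (B1) by Cauchy's integral on the circle $|z|=z_c(1-\omega/N)$. On this circle $\xi=|\sigma|^2$ lies in $[\omega/N,2]$.

The logarithm of $\xi^{3-\omega}e^{Ck\sqrt\xi}$ is convex in $\log\xi$. Its maximum is thus attained at an endpoint, and both endpoint values are $O((N/\omega)^{\omega-3})$. Also $\oint\xi^{-2}|dz|=O(N/\omega)$ and $(1-\omega/N)^{-N}=O(e^\omega)$. The remainder therefore contributes to $z_c^N[z^N]\sigma^{-3k}G_k$ at most
$$O\big(k^2e^\omega(N/\omega)^{\omega-2}\big)=O\big(k^4N^{\omega-2}/\Gamma(\omega)\big).$$
The first two terms of (B1) give binomial coefficients, and we obtain
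$$h_m^{(N)}=\frac{N!}{z_c^N}\,c_k\left(\frac{\sqrt3}{16}\right)^k\frac{N^{\omega-1}}{\Gamma(\omega)}\left[1+\frac{\gamma_k\,\Gamma(\omega)}{\Gamma(\omega-\frac12)\sqrt N}+O\!\left(\frac{k^4}N\right)\right].\tag{B2}$$
On the other hand, $1-q=\sqrt{2k/N}+O(k/N)$, and Stirling's formula gives
$$M_m^{(N)}=\frac{N!}{z_c^N}\left(\frac94\right)^k\frac{\sqrt3\,N^{\omega-1}}{2\sqrt\pi\,\Gamma(\frac{k+1}2)}\left[1+\left(s-\frac23\right)\sqrt{\frac{2k}N}+O\!\left(\frac{(k+1)^2}N\right)\right].\tag{B3}$$
The quotient of (B2) and (B3) is (37), with $d_k$ as in (24).

For each fixed $k\ge1$, (B2) follows directly from (10), and this proves (23) for that $k$. For $s=k=1$ we have $c_1=15/2$, $c_{1,1}=6$ and $\sqrt3\,\sigma/(1-2\rho)=1+\frac49(1-2\rho)+\cdots$. Hence $\gamma_1=4\sqrt3/15$, which gives the value of $\eta_1$ quoted in Section IV F.

For $k=0$, (8) shows that $H_0+\frac14\log(1-z/z_c)$ is analytic in $\sigma$ near 0. So $h_N^{(N)}=N!\,z_c^{-N}(4N)^{-1}[1+O(N^{-1/2})]$. Comparison with (B3) proves (23) with $d_0=\pi/(2\sqrt3)$.

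## Appendix C: Calculation of the first correction

Let $s=1$. By Section IV E we may take $k$ even. By (29) and (34), the terms of (28) other than $(V_k-U_0P_k)/P_0=\frac12(3\theta+2k)(P_k/P_0)$ have relative size $O(k^{-2})$. Therefore
$$h_m^{(N)}=\tfrac12N!\,[z^N](fP_k)\,\big[1+O(k^{-2})\big],\qquad f=\frac1{P_0}=(1-T)(1-3T)=\frac{dz}{dT}.$$
In Appendix A we now have $a=2$ and $b=3/2$. Then $\Pi_{n,1}=z_*^n\left[n\chi_1-\frac12n(n-1)\chi_2\right]$, where, at the point $(\nu,0)$,
$$\chi_1=\partial_\varepsilon\log\zeta=\frac{(1-q)^2}{(1+q)^2},\qquad\chi_2=\partial_y\log\zeta=\frac{(1+2q)(2+q)(1-q)^4}{2q(1+q)^2D}.$$
The convolution contributes to $a_1$ the amount
$$\left.\frac{\chi_1zf'-\frac12\chi_2z^2f''}{f}\right|_{z_*}=\chi_1\frac{T(6T-4)}{(1-3T)^2}+\chi_2\frac{T^2(5-12T+9T^2)}{(1-3T)^4},\qquad T=\frac{q^2}D.$$
The three quotients of gamma functions in (36) contribute
$$\frac{(1-q)^2}{2D}-\frac14-\frac{3(1-q)^2}{4(1+q)^2}.$$
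The sum of these two expressions is (22).
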